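\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\dimp}{\Leftarrow}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\ps}{\Diamond}
\newcommand{\nec}{\Box}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\Rel}{\mathbin{\mathsf R}}
\newcommand{\Sin}{\mathbin{\mathsf S}}
\newcommand{\Trg}{\mathbin{\mathsf T}}
\newcommand{\A}{\mathsf A}
\newcommand{\E}{\mathsf E}
\newcommand{\gtl}{\mathsf{GTL}}
\newcommand{\gctl}{\mathsf{GCTL}^*}
\newcommand{\Games}{\mathsf{Games}}
\newcommand{\lan}{\mathcal L}
\newcommand{\llin}{\mathcal L_{\rm lin}}
\newcommand{\ol}{\overline}
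\newcommand{\ul}{\underline}

\begin{document}

\title{G\"odel logic in real and branching time:\\ From EXPTIME to arithmetical games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"odel temporal logic over discrete linear time is known to be {\sc pspace}-complete, like its classical counterpart. We determine what happens over real and branching time. Over the real line, with arbitrary functions into $[0,1]$ as propositions, the logic of `until' and `since' is decidable and {\sc exptime}-complete. Validity in G\"odel $\mathsf{CTL}^*$, on the other hand, is many-one equivalent to the problem of deciding who wins an infinite game with an arithmetical winning condition, and so is the realisability problem for G\"odel temporal logic itself. In particular, neither problem is $\Pi^1_1$ or $\Sigma^1_1$. Finally, we locate the cause by proving a G\"odel version of Rabin's tree theorem: monadic second-order logic stays decidable as long as truth values are compared only at single nodes.
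\end{abstract}

\section{Introduction}

Many uses of temporal logic require more than one discrete time line. Physical signals evolve in real time, and a program that interacts with its environment has a tree of possible futures. Classically, both settings are well understood. The logic of `until' and `since' over the reals is decidable \cite{BG} and {\sc pspace}-complete \cite{Rey}, as it is over the rationals and over all linear orders \cite{Rab12}. Validity in $\mathsf{CTL}^*$ \cite{VS,EJ} and realisability for $\mathsf{LTL}$ \cite{PR} are 2{\sc exptime}-complete. Many further logics are decidable by Rabin's theorem \cite{Rabin}.

Aguilera, Di\'eguez, Fern\'andez-Duque and McLean \cite{ADFM} showed that G\"odel temporal logic ($\gtl$), the version of $\mathsf{LTL}$ with truth values in $[0,1]$ and with G\"odel implication and coimplication, is {\sc pspace}-complete. They see this as part of a programme, begun by Caicedo et al.~\cite{CMRR}, of carrying classical complexity results over to G\"odel logics. Their journal article \cite{ADFM25} proposes continuous time as a next step, and Chopra and McLean \cite{CM} have considered $\mathsf{CTL}$. One might hope that the passage to G\"odel logic is always free of cost. We show that its cost depends sharply on the shape of time.

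\begin{enumerate}
\item Over $\mathbb R$, over $\mathbb Q$ and over the class of all linear orders, G\"odel temporal logic is {\sc exptime}-complete (Theorem~\ref{thm:real}). No regularity is assumed of the valuations.
\item Validity in G\"odel $\mathsf{CTL}^*$ and realisability for $\gtl$ are both many-one equivalent to deciding the winner of arithmetical games (Theorem~\ref{thm:branch}). Thus G\"odel $\mathsf{CTL}^*$ cannot be axiomatised even with an $\omega$-rule.
\item Rabin's theorem holds for G\"odel logic when implications have at most one free variable, ranging over nodes (Theorem~\ref{thm:rabin}). This gives decidability for all G\"odel logics of monotone, monadically definable modalities on tree-interpretable frames.
\end{enumerate}

The method of \cite{ADFM} cuts a fuzzy model into classical ones, at thresholds that avoid its countably many truth values. Over the reals there need be no such threshold, since a continuous signal may take every value. We use instead a game in which one player splits intervals of time, much as in the mosaic method of \cite{Rey}. Games on finitely many registers over a dense order reduce to finite games on order types \cite{EFK,BP}. Our game also compares the \emph{limits} of registers, and the main step is to remove these comparisons.

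In branching time, the value of $\ps\varphi$ depends on choices that have not yet been made, so it can be used to audit the past of a computation. Naming the cells of a computation by data values is a familiar way of proving undecidability for register automata \cite{NSV,DL}, and synthesis from universal register automata is undecidable \cite{EFR}. What takes us far beyond undecidability is that a single supremum can compute a Turing jump. For the third result we return to the thresholds and quasimodels of \cite{ADFM} and combine them with the composition method \cite{Shelah}.

\subsubsection*{Structure of paper}
Section~\ref{sec:syntax} fixes the languages and their semantics. In Section~\ref{sec:order} we solve games that compare limits, and in Section~\ref{sec:real} we apply them to real time. Section~\ref{sec:lower} turns an arithmetical game into a $\gtl$ specification. Section~\ref{sec:branch} supplies the matching upper bounds, and shows that the real and bi-relational semantics differ over branching time. Section~\ref{sec:rabin} proves the G\"odel version of Rabin's theorem.

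\section{Syntax and Semantics}\label{sec:syntax}

In this section we fix the propositional base and then describe three ways of adding time to it.

A \define{chain} is a complete linear order $C$ with least element $0$ and greatest element $1\neq0$. We read $\bot,\wedge,\vee$ as $0,\min,\max$, and put
\[
(a\imp b)=\begin{cases}1&\text{if }a\le b\\ b&\text{otherwise,}\end{cases}
\qquad
(a\dimp b)=\begin{cases}0&\text{if }a\le b\\ a&\text{otherwise.}\end{cases}
\]
Unless we say otherwise, $C=[0,1]$. The bi-relational semantics of \cite{ADFM} amounts to taking for $C$ the downward closed subsets of a nonempty linear order $W$; we call such chains \define{bi-relational}.

We use the abbreviations $\neg\varphi=(\varphi\imp\bot)$ and $\top=\neg\bot$, and
\[
(\varphi<\psi)=\neg\neg(\psi\dimp\varphi),\qquad (\varphi\le\psi)=\neg(\varphi\dimp\psi),
\]
with $\varphi=\psi$ defined from $\le$. These comparisons are \define{crisp}: they take only the values $0$ and $1$. They mean what they say, and on crisp formulas all our operators behave classically. A \define{Boolean} variable is one that is used only under a double negation, which we leave unwritten.

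\begin{definition}[linear time]
The language $\llin$ extends the propositional language by binary operators $\U,\Rel,\Sin,\Trg$. A \define{valuation} $V$ on a linear order assigns an arbitrary truth value to each variable at each time. It is extended by
\begin{align*}
V(\varphi\U\psi,t)&=\sup_{s>t}\Big(V(\psi,s)\wedge\inf_{t<r<s}V(\varphi,r)\Big),\\
V(\varphi\Rel\psi,t)&=\inf_{s>t}\Big(V(\psi,s)\vee\sup_{t<r<s}V(\varphi,r)\Big),
\end{align*}
and by the mirror images of these clauses for $\Sin$ and $\Trg$. A formula is \define{valid} over a class of orders if it has value $1$ at all times under all valuations on them, and \define{falsifiable} otherwise.
\end{definition}

Over $\mathbb N$, the operators $\nx\varphi=\bot\U\varphi$, $\ps\varphi=\varphi\vee(\top\U\varphi)$ and $\nec\varphi=\varphi\wedge(\bot\Rel\varphi)$ are those of \cite{ADFM}. We write $\lan$ for the language of $\gtl$, which has only these three temporal operators. Over $\mathbb R$, the formulas $\varphi\U\top$ and $\varphi\Rel\bot$ denote the lower and upper limits of $\varphi$ from the right. So $\llin$ can express, for instance, that a signal is continuous.

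\begin{definition}[branching time]
The language of $\gctl$ extends the propositional language by $\U,\Rel$ and the path quantifiers $\A,\E$. A \define{model} is a set of states with a serial relation and a truth value for each variable at each state. Formulas are evaluated on infinite paths. A variable takes its value at the first state, and $\U,\Rel$ are evaluated along the suffixes of the path as over $\mathbb N$. The values of $\A\varphi$ and $\E\varphi$ are the infimum and supremum of $\varphi$ over all paths with the same first state. A formula is \define{valid} if it has value $1$ on all paths in all models. It is a \define{state formula} if every $\U$ and $\Rel$ in it lies in the scope of a path quantifier.
\end{definition}

\begin{definition}[realisability]
Let the variables of $\varphi\in\lan$ be divided into inputs and outputs. In round $t\in\mathbb N$, Environment chooses the values of the inputs at time $t$, and then System chooses those of the outputs. We say $\varphi$ is \define{realisable} if System has a strategy ensuring that $\varphi$ has value $1$ at time $0$.
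\end{definition}

The \define{order type} of a tuple from $[0,1]$ is the set of inequalities that hold among its entries, $0$ and $1$. Order automorphisms of $[0,1]$ commute with all the operations above, and any two tuples of the same order type are related by such an automorphism.

\section{Order games}\label{sec:order}

In this section we solve a class of games in which the players choose real numbers and the winner depends on their limits.

\begin{definition}
An \define{order game} has $k$ registers with values in $[0,1]$, initially $0$. System and Environment take turns to assign new values to the registers. The legality of a move depends only on who moves and on the joint order type of the old and new values. A player with no legal move loses. The winner of an infinite play depends only on which of the \define{separations}
\[\limsup x<\liminf y\]
hold, where $x,y$ range over the registers.
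\end{definition}

Finite control information can be kept in registers restricted to $\{0,1\}$. An order game is specified by tables of size $2^{k^{O(1)}}$.

\begin{lem}\label{lem:order}
The winner of an order game can be computed in time $2^{k^{O(1)}}$.
\end{lem}

\begin{proof}
Given a game $G$, form $G^+$ as follows. For each pair $(x,y)$ of registers, give each player a \emph{marker}, that is, two extra registers $m,m'$ that only this player may change. The marker is \emph{good} at a move if the move leaves it unchanged and $x\le m<m'\le y$ holds afterwards. In $G^+$, the separation for $(x,y)$ is \emph{deemed} to hold if one of its two markers is good at all but finitely many moves. The winner is determined from the deemed separations as in $G$. Clearly every deemed separation really holds.

Consider the finite game whose positions record whose turn it is and the joint order type of the last two assignments in $G^+$. By density, every move of the finite game can be realised from every assignment of the appropriate order type. So a winning strategy in the finite game yields one in $G^+$. The finite game has $2^{k^{O(1)}}$ positions and a Muller condition on $O(k^2)$ colours, one for each marker that fails to be good. It is therefore determined, and can be solved in time $2^{k^{O(1)}}$ using latest appearance records \cite{GTW}.

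It remains to show that the winner of $G^+$ wins $G$. She follows her strategy for $G^+$, and imagines the opponent moving his markers as follows. Fix a list in which every pair of rationals $0\le q<q'\le1$ occurs infinitely often. On the opponent's turn, his marker for $(x,y)$ advances to the next pair in the list if $x\le m<m'\le y$ has failed since it was last placed; otherwise it stays. If $\limsup x<\liminf y$, then some pair satisfies $x\le q<q'\le y$ from some move on. The marker then advances only finitely often, and is eventually always good. So the deemed separations are exactly the true ones, and she wins $G$.
\end{proof}

\section{Real time}\label{sec:real}

In this section we show that $\llin$ is {\sc exptime}-complete over the reals. It is convenient to work first with the compact time line $I=[0,1]$. For a function $f\colon I\to[0,1]$ we write $\ol f(t^+),\ul f(t^+)$ for its upper and lower limits as $s\downarrow t$ with $s>t$, and $\ol f(t^-),\ul f(t^-)$ for those from the left. We need the following classical fact.

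\begin{lem}[Young \cite{Young}]\label{lem:young}
For every $f\colon I\to[0,1]$ and all but countably many $t$,
\[\ul f(t^-)=\ul f(t^+)\le f(t)\le\ol f(t^+)=\ol f(t^-).\]
\end{lem}

\begin{proof}
Suppose $\ol f(t^-)<f(t)\vee\ol f(t^+)$. Choose a rational $q$ strictly between these two numbers and a rational $a<t$ with $f<q$ on $(a,t)$. Then $t=\inf\{s>a\mid f(s)>q\}$, so there are only countably many such $t$. Now reverse time, the order of values, or both.
\end{proof}

Next we describe `until' by conditions that can be checked at single points and on the \define{basic intervals} $(i2^{-n},(i+1)2^{-n})$.

\begin{lem}\label{lem:local}
Let $f,g,h\colon I\to[0,1]$, and put $e=g\vee(f\wedge h)$. If $h=f\U g$, then:
\begin{enumerate}[(a)]
\item $h(1)=0$, and $\ul f(t^+)\wedge\ol e(t^+)\le h(t)\le\ul f(t^+)\wedge\ul e(t^+)$ for $t<1$;
\item $\ul f(t^-)\wedge e(t)\le\ul h(t^-)$ and $\ol h(t^-)\le\ol g(t^-)\vee e(t)$ for $t>0$;
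\item $\big(\inf_{(t,s)}f\big)\wedge e(s)\le h(t)\le\big(\sup_{(t,s)}g\big)\vee e(s)$ for $t<s$.
\end{enumerate}
Conversely, if (a) and (b) hold, and (c) holds for all basic intervals $(t,s)$, then $h=f\U g$.
\end{lem}

\begin{proof}
Suppose $h=f\U g$. Then $e(s)=\sup_{s'\ge s}\big(g(s')\wedge\inf_{[s,s')}f\big)$. Splitting the supremum that defines $h(t)$ at $s$ gives (c). Letting one endpoint in (c) tend to the other gives (b) and the lower bound in (a). For the upper bound in (a), note that $g(s)\wedge\inf_{(t,s)}f$ is at most $f(r)\wedge e(r)$ for every $r\in(t,s)$.

For the converse, we first extend (c) to all intervals, using $f\wedge h\le e\le g\vee h$. These inequalities show that (c) for $(t,m)$ and for $(m,s)$ implies (c) for $(t,s)$. So (c) holds whenever both endpoints are dyadic.

Fix $t<s$, and write $\alpha=\inf_{(t,s)}f$ and $\beta=\sup_{(t,s)}g$. If $t$ is dyadic, then for all dyadic $m\in(t,s)$ we have
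\[\alpha\wedge h(m)\le h(t)\le\beta\vee h(m).\]
Letting $m\uparrow s$ and applying (b) at $s$ gives (c). If $t$ is arbitrary, the case just proved shows that for all dyadic $m\in(t,s)$,
\[\alpha\wedge e(s)\le e(m)\le\beta\vee e(s).\]
Letting $m\downarrow t$ and applying (a) at $t$ gives (c) again.

Let $h^*=f\U g$. Since $g\le e$, condition (c) implies $h^*\le h$. Suppose that $h^*(t)<r<h(t)$. By (a), $t<1$ and $f>r$ on some nonempty interval $(t,s)$; take $s$ maximal. The definition of $h^*$ then gives $g\le h^*(t)$ on $(t,s]$. By (c), $e(s)>r$, and hence $f(s)>r$ and $h(s)>r$. By (a) again, $s<1$ and $f>r$ just to the right of $s$. This contradicts the maximality of $s$.
\end{proof}

Reversing time, the order of values, or both gives variants of the lemma for $\Sin$, $\Rel$ and $\Trg$. We refer to all of them as Lemma~\ref{lem:local}.

Fix $\chi\in\llin$. Let $\Sigma$ be the least subformula-closed set that contains $\chi$ and, for each temporal subformula $h$ of $\chi$, the corresponding formula $e$. Its size is linear in that of $\chi$.

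A \define{point} lists, for each $f\in\Sigma$, a value and four one-sided limits. These are numbers in $[0,1]$ such that the values respect the propositional connectives and conditions (a) and (b) hold for each temporal formula. An \define{initial} or \define{final} point lists limits on one side only, and satisfies the conditions imposed at time $0$ or $1$, respectively.

A \define{segment} consists of a left point, a right point, and numbers $M_f,m_f$ for $f\in\Sigma$. These stand for the supremum and infimum of $f$ between the two points, and must satisfy (c). A \define{split} of a segment consists of a middle point and two segments, its \define{halves}, running from the left point to the middle point and from there to the right point. We require $M_f$ to be the maximum of the value of $f$ at the middle point and the numbers $M_f$ of the halves, and dually for $m_f$.

\begin{definition}[splitting game]
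System first chooses a segment from an initial point, at which $\chi$ has value $1$, to a final point. In each round she splits the current segment and Environment keeps one half. The other half together with the middle point is the \define{discarded part}; it has a supremum and an infimum for each $f$ in the evident sense. Before each even round Environment may issue a \define{challenge}. He names $f$ and $q<M_f$, and the next middle point must have $f>q$; or he names $f$ and $q>m_f$, and it must have $f<q$.

In an infinite play, let $\ol F_f$ and $\ul F_f$ be the limits of the monotone sequences of the numbers $M_f$ and $m_f$. System wins if the following hold.
\begin{enumerate}[(W1)]
\item If Environment eventually keeps only left halves, then for each $f$ the numbers $\ol F_f,\ul F_f$ are the right-hand limits listed in the eventual left point; and symmetrically for right halves.
\item If he keeps each half infinitely often, then on each side and for each $f$, the suprema of the discarded parts have upper limit $\ol F_f$, and their infima have lower limit $\ul F_f$. Moreover, there is a point that lists $\ol F_f,\ul F_f$ as the limits of each $f$ on both sides, and gives $f$ a value in $[\ul F_f,\ol F_f]$.
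\end{enumerate}
\end{definition}

\begin{lem}\label{lem:split}
System wins the splitting game if and only if some valuation on $I$ gives $\chi$ the value $1$ at time $0$.
\end{lem}

\begin{proof}
Suppose such a valuation is given. Let $Z\subseteq I$ be a countable dense set containing the exceptions to Lemma~\ref{lem:young} for all $f\in\Sigma$, and fix an enumeration of $Z$. System maintains an interval of $I$ and plays its true segment, which is legal by Lemma~\ref{lem:local}. She answers a challenge by splitting at a witness. Otherwise she splits at the first element of $Z$ in the interior of her interval.

Each element of $Z$ eventually leaves the interior, so the intervals shrink to a single time $x$. Condition (W1) is immediate. In the situation of (W2), $x$ is interior to all the intervals, so $x\notin Z$. The parts discarded on the left partition $(0,x)$, so their suprema have upper limit $\ol f(x^-)$; on the right we get $\ol f(x^+)$. By Lemma~\ref{lem:young}, both equal $\ol f(x^-)\vee f(x)\vee\ol f(x^+)=\ol F_f$. Infima are dual, and the true point at $x$ witnesses the last clause.

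Conversely, fix a winning strategy for System. Fix also a list in which every possible challenge with rational $q$ occurs infinitely often. Let Environment issue the $n$th challenge before round $2n$ whenever it is legal. His choices of halves then attach a segment to each basic interval and a point to each dyadic time. Each non-dyadic time determines a play to which (W2) applies, and we attach to it a point provided by (W2). The values listed in all these points define functions $f\colon I\to[0,1]$ for $f\in\Sigma$.

We claim that $\sup_Jf=M_f(J)$ for each basic interval $J$. The rule for splits gives $f(x)\le M_f(J)$ for dyadic $x\in J$, and (W2) gives it for the other $x\in J$. Now let $q<M_f(J)$ be rational, and suppose that no dyadic $x\in J$ has $f(x)>q$. Then from $J$ we can descend forever through halves with $M_f>q$. Eventually the challenge $(f,q)$ is issued and produces a middle point with $f>q$, a contradiction. Dually, $\inf_Jf=m_f(J)$.

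It follows that the listed one-sided limits are the true ones, by (W1) at dyadic times and by (W2) at the others. So the hypotheses of the converse part of Lemma~\ref{lem:local} hold for each temporal formula in $\Sigma$. By induction on formulas, our functions are the truth values under the valuation that they give to the variables.
\end{proof}

\begin{prop}\label{prop:upper}
Validity of $\llin$-formulas over $\mathbb R$, over $\mathbb Q$, and over all linear orders is decidable in exponential time.
\end{prop}

\begin{proof}
The splitting game is an order game with $O(|\Sigma|)$ registers. They hold $0$ and $1$, the current segment, the split, the challenge, some control bits, and the suprema and infima of the part most recently discarded on each side.

Let us check the winning condition. Separations involving a control bit say which halves are kept infinitely often. Separations between convergent registers give the order type of their limits. This decides (W1), and also the existence of the point in (W2), which we test by enumerating order types. Finally, let $y$ hold the supremum of $f$ on the part last discarded on a given side. In the situation of (W2), $\limsup y\le\ol F_f$ automatically, so equality says that the separation $\limsup y<\liminf M_f$ fails. Infima are dual. By Lemmas~\ref{lem:order} and~\ref{lem:split}, we can thus decide in exponential time whether $\chi$ can have value $1$ at time $0$ of $I$.

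For crisp $\delta$, obtain $\varphi^\delta$ from $\varphi$ by recursively replacing $\alpha\U\beta$ by $(\delta\imp\alpha)\U(\delta\wedge\beta)$ and $\alpha\Rel\beta$ by $(\delta\wedge\alpha)\Rel(\delta\imp\beta)$, and likewise for $\Sin,\Trg$. Where $\delta$ holds, $\varphi^\delta$ has the value that $\varphi$ has in the suborder defined by $\delta$. Put $\chi=\top\U(\delta\wedge(\varphi^\delta<\top))$. With $\delta=(\top\U\top)\wedge(\top\Sin\top)$, which defines the interior of $I$, we decide falsifiability of $\varphi$ over $\mathbb R$.

Adding a fresh Boolean variable as a conjunct to $\delta$ decides falsifiability over suborders of $\mathbb R$. These include all countable orders, and countable orders suffice: treat the sets $\{t\mid V(\psi,t)>q\}$, for rational $q$, as predicates and pass to a countable elementary substructure. For $\mathbb Q$, require in addition that the suborder satisfies $\neg(\bot\U\top)\wedge(\top\U\top)\wedge(\top\Sin\top)$ everywhere.
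\end{proof}

\begin{thm}\label{thm:real}
Validity of $\llin$-formulas over $\mathbb R$, over $\mathbb Q$, and over all linear orders is {\sc exptime}-complete.
\end{thm}

\begin{proof}
It remains to prove hardness. Given classical formulas $\mathit{Init}(b)$ and $\mathit{Step}(b,b',b'')$ in $n$-tuples of variables, call $Z\subseteq\{0,1\}^n$ \emph{good} if some element of $Z$ satisfies $\mathit{Init}$, and for every $c\in Z$ there are $c',c''\in Z$ with $\mathit{Step}(c,c',c'')$. The existence of a good set is {\sc exptime}-hard. Indeed, take an alternating polynomial-space machine that always halts \cite{CKS}. Let $c',c''$ be the two successors of a universal configuration $c$, two copies of one successor of an existential $c$, or two copies of an accepting $c$.

Treat $b,b',b''$ as Boolean variables and let $H$ be a further variable. Put $\mathit{node}=(H<\top)$, $K^+\psi=\psi\U\top$ and $K^-\psi=\psi\Sin\top$. Let $\eta$ say that $\mathit{node}$ implies $\mathit{Step}$ and, for all $i\le n$ and $v\in\{\bot,\top\}$,
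\begin{align*}
(b'_i=v)&\imp\big(K^-H<K^-(H\vee(b_i=v))\big),\\
(b''_i=v)&\imp\big(K^+H<K^+(H\vee(b_i=v))\big).
\end{align*}
Let $\varphi=\neg(\mathit{node}\wedge\mathit{Init}\wedge\eta\wedge(\bot\Rel\eta)\wedge(\bot\Trg\eta))$.

Suppose $\varphi$ is falsified over some linear order, and let $Z$ be the set of values of $b$ at nodes. Let $x$ be a node at which $b''=c''$. Choose $r$ above $K^+H$ and below all the values $K^+(H\vee(b_i=c_i''))$ at $x$. There is $s>x$ such that each $H\vee(b_i=c_i'')$ exceeds $r$ throughout $(x,s)$, and there is $y\in(x,s)$ with $H(y)<r$. So $y$ is a node at which $b=c''$. The same argument applies to $b'$, so $Z$ is good.

Conversely, let $Z$ be good. To \emph{plant} $c\in Z$ at depth $d$ in an open interval with rational endpoints, choose $c',c''\in Z$ with $\mathit{Step}(c,c',c'')$. At the midpoint $x$, put $H=1-2^{-d}$ and $(b,b',b'')=(c,c',c'')$. Choose disjoint open subintervals with rational endpoints, forming two sequences that converge to $x$ from the left and from the right. Plant $c'$ at depth $d+1$ in those on the left, and $c''$ in those on the right.

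Start with an element satisfying $\mathit{Init}$, and put $H=1$ at all times left unused. At a node of depth $d$, the left-hand sides of the displayed comparisons equal $1-2^{-d-1}$. The right-hand sides that matter are at least $1-2^{-d-2}$. So $\varphi$ is falsified, over both $\mathbb R$ and $\mathbb Q$.
\end{proof}

\section{From arithmetical games to specifications}\label{sec:lower}

In this section we show that every arithmetical game can be written as a $\gtl$ specification.

\begin{definition}
Let $\theta(X)$ be a formula of first-order arithmetic with one free set variable. In the \define{arithmetical game} given by $\theta$, players I and II alternately choose the bits $X(0),X(1),\dots$, and I wins if $\theta(X)$ holds. We write $\Games$ for the set of $\theta$ for which I has a winning strategy.
\end{definition}

These games are determined, by Martin's theorem that all Borel games are determined \cite{Martin}. Exchanging the players therefore shows that $\Games$ is many-one equivalent to its complement. It is $\Sigma^1_2$ by definition, hence $\Delta^1_2$. Ignoring the moves of II shows that it is $\Sigma^1_1$-hard, hence also $\Pi^1_1$-hard. Allowing natural numbers as moves changes nothing, since they can be played in unary, with a player who never finishes a move losing.

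Fix $\theta$. By the relativised form of Post's theorem, we can compute $k$ and $e$ such that, for all $X$, $\theta(X)$ holds if and only if $e$ belongs to the $k$th Turing jump $X^{(k)}$.

We first express the jump as a supremum. For $Y\subseteq\mathbb N$, let $r(Y)=\sum_{n\in Y}3^{-n}$. For a binary string $\sigma$, define $r(\sigma)$ likewise, and write $\sigma\prec Y$ if $\sigma$ is an initial segment of $Y$. Distinct strings of length $m$ have values at least $3\cdot3^{-m}$ apart, and a tail contributes at most $\frac32\cdot 3^{-m}$. Hence
\begin{equation}\label{eq:prefix}
\sigma\prec Y\iff r(\sigma)-3^{-|\sigma|}<r(Y)\le r(\sigma)+2\cdot3^{-|\sigma|}.
\end{equation}
Let $K_\sigma$ be the set of $n<|\sigma|$ such that the $n$th oracle machine halts on input $n$ within $|\sigma|$ steps, using only oracle answers given by $\sigma$. The jump $Y'$ is the increasing union of the $K_\sigma$ with $\sigma\prec Y$, so
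\begin{equation}\label{eq:jump}
r(Y')=\sup_{\sigma\prec Y}r(K_\sigma).
\end{equation}
Let $\sigma_0,\sigma_1,\dots$ be a computable list in which every string occurs infinitely often. Put
\begin{align*}
a_n&=r(\sigma_n)-3^{-|\sigma_n|},& b_n&=r(\sigma_n)+2\cdot3^{-|\sigma_n|},\\
c_n&=r(K_{\sigma_n}),& d_n&=r(X\cap[0,n]).
\end{align*}

We will make System output a sequence with the same order relations as these rationals, by forcing her to simulate a machine.

An \define{inserting machine} is a deterministic machine whose tape is a finite row of cells, initially one cell holding the symbol $\mathsf{new}$. The state and the scanned symbol determine a symbol other than $\mathsf{new}$ to be written, and an action. The action either moves the head to an adjacent cell, or inserts a cell holding $\mathsf{new}$ immediately to the left or right and moves the head there. Some states request a bit from I or from II, on which the next state may depend. There are four pointers, and some states set a pointer to the scanned cell. Our machines never move off the tape.

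Such machines can simulate Turing machines, and can make room anywhere on the tape without moving existing cells. So from $\theta$ we can compute an inserting machine $\mathcal M$ that behaves as follows. It requests $X(0),X(1),\dots$ alternately from I and II, and after receiving $X(n)$ it computes $a_n,b_n,c_n,d_n$. For each rational obtained so far it keeps a marked cell, its \define{anchor}, followed by a code for that rational. The anchors are never moved, and they appear on the tape in the order of their rationals. The machine sets its pointers to the anchors of $a_n,b_n,c_n,d_n$ and then spends one step in a \define{report} state. This $n$th report is \define{flagged} if $e<|\sigma_n|$ and $\sigma_n(e)=1$.

Our specification has two Boolean inputs $i,j$. Its Boolean outputs are a bit $o$ and codes for a state and a scanned symbol. From these codes we define crisp formulas $\mathit{read}_\gamma$, $\mathit{write}_\gamma$, $\mathit{rep}$ and $\mathit{flag}$ with the evident meanings. The other outputs are $p$, which names the scanned cell, the pointers $a,b,c,d$, a clock $\tau$, and two variables $l,u$. The first three requirements are easily written as crisp $\lan$-formulas.

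\begin{enumerate}[(S1)]
\item At time $0$ the state is initial and the symbol is $\mathsf{new}$. The state at $t+1$ follows from the state and symbol at $t$ by the table of $\mathcal M$. A bit requested at $t$ is the value at $t+1$ of $o$ (for I) or of $i$ (for II). The symbol at $t+1$ is $\mathsf{new}$ exactly when the action at $t$ inserts.
\item Always $p>0$. We have $p_{t+1}>p_t$ if the action at $t$ goes to the right, and $p_{t+1}<p_t$ if it goes to the left. Each pointer equals $p$ in the states that set it, and otherwise keeps its previous value. The clock strictly decreases.
\item Initially $l=u=0$. If $j$ is false at $t+1$, then $l$ and $u$ keep their values. If it is true, then $l_{t+1}=u_t\le u_{t+1}$ and $u_{t+1}>0$. If $j$ is true infinitely often, then $u$ reaches $1$.
\end{enumerate}

These do not yet say that cells keep their names and contents. We say that a truth value $z$ is \define{respected} in a play if the following hold.
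\begin{enumerate}[(R1)]
\item If $p_s=z$ and $s\le t$, then $z$ is not strictly between $p_t$ and $p_{t+1}$.
\item At the first time with $p=z$, if any, the symbol read is $\mathsf{new}$.
\item If $p_s=z$, then at the next time with $p=z$, if any, the symbol read is the one written at $s$.
\end{enumerate}
A failure of these conditions is visible in a finite prefix of the play, in which $p$ takes the value $z$.

Let $\zeta$ be a formula with the same value $z$ at all times, and put
\[
\mathit{first}_\gamma=\Big(\ps\big((p=\zeta)\wedge\tau\big)\le\ps\big((p=\zeta)\wedge\tau\wedge\mathit{read}_\gamma\big)\Big).
\]
Since $\tau$ strictly decreases, this holds at $t$ exactly when $\gamma$ is read at the first time $t'\ge t$ with $p=z$, if there is one. So $z$ is respected if and only if the following formula $\mathit{Resp}(\zeta)$ holds at time $0$:
\begin{multline*}
\nec\big((p=\zeta)\imp\nec\neg((p<\zeta<\nx p)\vee(\nx p<\zeta<p))\big)\wedge\mathit{first}_{\mathsf{new}}\\
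\wedge\bigwedge_\gamma\nec\big(((p=\zeta)\wedge\mathit{write}_\gamma)\imp\nx\mathit{first}_\gamma\big).
\end{multline*}
By (S3), $l$ and $u$ are non-decreasing, so $\ps l$ and $\ps u$ have the same values at all times. Finally, define
\[
\zeta_0=\ps(\mathit{rep}\wedge d),\qquad
\mathit{in}_m=\mathit{rep}\wedge(a<\zeta_m)\wedge(\zeta_m\le b),\qquad
\zeta_{m+1}=\ps(\mathit{in}_m\wedge c).
\]
The remaining requirements are as follows.
\begin{enumerate}[(S1),start=4]
\item $\mathit{Resp}(\ps u)\wedge\nec\big((u=\bot)\imp\neg(\ps l<p<\ps u)\big)$.
\item $\ps(\mathit{in}_k\wedge\mathit{flag})$.
\end{enumerate}
Let $\varphi_\theta\in\lan$ be the conjunction of (S1)--(S5). It is crisp, and does not depend on the inputs at time $0$.

A play over a chain $C$ is \define{faithful} if its states, symbols and pointers follow the run of $\mathcal M$ on the bits supplied, with cells named by an order embedding into $C$ and with $p$ the name of the scanned cell.

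\begin{lem}\label{lem:faithful}
A play that satisfies (S1) and (S2), and in which every value is respected, is faithful.
\end{lem}

\begin{proof}
We use induction on $t$. Every cell existing at time $t$ has been scanned, so the names of these cells are $p_0,\dots,p_t$. Suppose the action at $t$ goes to the right; the other case is symmetric. Then $p_{t+1}>p_t$, and by (R1) no old name lies strictly between them.

If the action inserts, then $\mathsf{new}$ is read at $t+1$. As $\mathsf{new}$ is never written, (R3) shows that $p_{t+1}$ is not an old name. So it extends the order embedding to the inserted cell. If the action does not insert, then (R2) shows that $p_{t+1}$ is an old name. It is therefore the name of the right neighbour, and by (R3) the correct symbol is read.
\end{proof}

\begin{lem}\label{lem:jump}
A faithful play with bit sequence $X$ satisfies (S5) if and only if $\theta(X)$ holds.
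\end{lem}

\begin{proof}
Let $Q$ be the set of rationals that receive anchors, and let $h(q)$ be the name of the anchor of $q$. Then $h\colon Q\to C$ is an order embedding. We show by induction that $\zeta_m$ has the same value $z_m$ at all times, and that
\begin{equation}\label{eq:cut}
h(q)<z_m\iff q<r(X^{(m)})\qquad\text{for all }q\in Q.
\end{equation}
In any chain, an element lies strictly below a supremum exactly when it lies strictly below one of its terms.

The $d_n$ are non-decreasing with supremum $r(X)$. So $z_0=\sup_nh(d_n)$ at all times, and \eqref{eq:cut} holds for $m=0$. Given \eqref{eq:cut} for $m$, equivalence \eqref{eq:prefix} shows that $\mathit{in}_m$ holds at the $n$th report exactly when $\sigma_n\prec X^{(m)}$. Every string is listed infinitely often, so at all times
\[z_{m+1}=\sup\{h(r(K_\sigma))\mid\sigma\prec X^{(m)}\}.\]
By \eqref{eq:jump}, this gives \eqref{eq:cut} for $m+1$.

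Hence (S5) says that some $\sigma\prec X^{(k)}$ has $\sigma(e)=1$, which is equivalent to $\theta(X)$.
\end{proof}

\begin{prop}\label{prop:lower}
If $\varphi_\theta$ is realisable over some chain, then $\theta\in\Games$. If $\theta\in\Games$, then $\varphi_\theta$ is realisable over every chain containing a copy of $\mathbb Q$.
\end{prop}

\begin{proof}
Fix a winning strategy for System, and consider a play following it in which $j$ is always false. We claim that every value is respected. Otherwise some $z\in\{p_0,\dots,p_t\}$ is seen not to be respected by time $t$. Let Environment repeat this play up to time $t$, then make $j$ true until $u\ge z$, and then make $j$ false forever. By (S3), $u$ does reach a value at least $z$. Since $z>0$, we then have $\ps l<z\le\ps u$. Now $p$ took the value $z$ while $u=0$, so the second conjunct of (S4) gives $z=\ps u$. By the first conjunct, $z$ is respected in the new play. This is a contradiction, as the two plays agree up to time $t$.

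By Lemmas~\ref{lem:faithful} and~\ref{lem:jump}, each play with $j$ always false is faithful and satisfies $\theta(X)$. So I wins the arithmetical game by simulating such a play. He supplies the moves of II as $i$ when they are requested, keeps $i$ false at other times, and copies his own moves from $o$.

Conversely, suppose I has a winning strategy. System uses it to choose $o$, and plays faithfully, taking names and clock values from a copy of $\mathbb Q$. When $j$ is first true at a positive time, she lists the earlier values of $p$ in increasing order, followed by $1,1,\dots$. Each time $j$ is true, including this first time, she moves $u$ to the next entry and sets $l$ as (S3) demands. Then (S1)--(S3) hold. Every value is respected, and no listed value lies strictly between $\ps l$ and $\ps u$, so (S4) holds. Lemma~\ref{lem:jump} gives (S5).
\end{proof}

\section{Branching time}\label{sec:branch}

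We now transfer the lower bound to $\gctl$ and prove that it is optimal for both problems.

\begin{lem}\label{lem:transfer}
Let $\varphi\in\lan$ be crisp, with Boolean inputs, and independent of the inputs at time $0$. Let $\beta$ range over the complete conjunctions of input literals. Over any chain, $\varphi$ is realisable if and only if
\[\varphi^\dagger=\neg\Big(\A\varphi\wedge\A\nec\bigwedge_\beta\E\nx\beta\Big)\]
is not valid.
\end{lem}

\begin{proof}
A winning strategy labels the tree of Boolean input histories with outputs, and $\varphi^\dagger$ fails at the root of this tree. Conversely, suppose $\varphi^\dagger$ fails at a state. System starts there and always plays the outputs of the current state. In each later round she moves to a successor whose Boolean inputs match those of Environment. The resulting path satisfies $\varphi$, and hence so does the play.
\end{proof}

For the upper bounds, note that if the variables take rational values on $\mathbb N$, then the relation $q<V(\psi,t)$, for rational $q$, is arithmetical in the valuation. This follows by induction on $\psi$, and effectively so. Indeed, $V(\psi,t)<V(\chi,t)$ holds when some rational lies strictly below the second value but not the first. Likewise, $q$ is strictly below an infimum when some rational $q'>q$ is strictly below all its terms.

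\begin{lem}\label{lem:upreal}
Realisability for $\lan$ many-one reduces to $\Games$.
\end{lem}

\begin{proof}
Restricting both players to rational values gives an arithmetical game, which is determined. It suffices to show that its winner also wins the real game.

She simulates a rational play, maintaining a finite increasing partial map $g$ from $\mathbb Q\cap[0,1]$ to $[0,1]$ that fixes $0$ and $1$. She extends $g$ so that her opponent's real moves lie in its range, and feeds their preimages to her strategy. She then extends $g$ to the rational reply, and plays its image. In round $n$ she also puts the $n$th rational of $[0,1]$ into both the domain and the range. In the limit $g$ is increasing with dense domain and range, so it extends to an order automorphism of $[0,1]$. This carries the rational play to the real play, so they have the same winner.
\end{proof}

\begin{lem}\label{lem:upctl}
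Non-validity in $\gctl$ many-one reduces to $\Games$. Moreover, every non-valid formula fails in a model on the tree $\mathbb N^{<\omega}$.
\end{lem}

\begin{proof}
We may assume that the given formula $\varphi$ begins with $\A$. For each subformula $\chi$ of the form $\A\psi$ or $\E\psi$, introduce a variable $p_\chi$. Let $\psi^\flat$ result from $\psi$ by replacing its maximal subformulas of this form by their variables. Number the pairs $(\chi,q)$, with $q$ rational, by the positive integers.

In each round, I gives rational values to all the variables, and then II chooses a natural number. Player I wins if the following hold.
\begin{enumerate}[(i)]
\item At time $0$, $p_\varphi<1$.
\item At all times, $p_{\A\psi}\le\psi^\flat$ and $\psi^\flat\le p_{\E\psi}$ for the relevant subformulas.
\item Suppose that the moves of II from round $t$ on are $n,0,0,\dots$. If $n$ numbers $(\E\psi,q)$ and $q<p_{\E\psi}$ at $t$, then $q<\psi^\flat$ at $t$. If $n$ numbers $(\A\psi,q)$ and $p_{\A\psi}<q$ at $t$, then $\psi^\flat<q$ at $t$.
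\end{enumerate}
This is an arithmetical game. A strategy for I is a model on $\mathbb N^{<\omega}$. If it is winning, then (ii) and (iii) show by induction on $\chi$ that $p_\chi$ has the value of $\chi$ at every node. By (i), $\varphi$ fails at the root.

Conversely, suppose $\varphi$ fails at a state $s_0$ of some model, and give each $p_\chi$ the value of $\chi$. For each state and each $\chi=\A\psi$ or $\E\psi$, select countably many paths from that state on which the values of $\psi$ have the required infimum or supremum. Let $T_0$ be a countable set of states that contains $s_0$ and all states on the paths selected for its members. Any countable subset of $[0,1]$ can be mapped into $\mathbb Q$ by an order automorphism. So we may assume that the variables have rational values on $T_0$.

Player I keeps a current path within $T_0$, initially one from $s_0$, and plays the values at its first state. If II's move numbers a pair $(\chi,q)$ for which the inequality assumed in (iii) holds, then I replaces the current path by a selected path from the same state that witnesses the conclusion. In every case he then passes to the tail of the current path. Each play follows a path of the model, and (i)--(iii) hold.
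\end{proof}

\begin{thm}\label{thm:branch}
Validity in $\gctl$ and realisability for $\gtl$ are both many-one equivalent to $\Games$. In particular, they are $\Delta^1_2$, and are hard for both $\Sigma^1_1$ and $\Pi^1_1$. The lower bounds also hold over every chain containing a copy of $\mathbb Q$, and for validity over all bi-relational chains.
\end{thm}

\begin{proof}
Combine Proposition~\ref{prop:lower} with Lemmas~\ref{lem:transfer}, \ref{lem:upreal} and~\ref{lem:upctl}, recalling that $\Games$ is equivalent to its complement. For the last claim, the downward closed subsets of $\mathbb Q$ form a bi-relational chain containing a copy of $\mathbb Q$.
\end{proof}

The theorems of a computably presented calculus form a $\Pi^1_1$ set even if its rules may have computable $\omega$-sequences of premises. So no such calculus axiomatises $\gctl$. Restricting attention to finite systems does not restore decidability either.

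\begin{prop}
No algorithm separates the $\lan$-formulas realisable by a finite-state strategy from those realisable over no chain. No algorithm separates the $\gctl$-formulas that fail in a finite model from those valid over all chains.
\end{prop}

\begin{proof}
Repeat the construction of Section~\ref{sec:lower} for an inserting machine that requests no bits and has a halting state. Require this state to persist. Impose the conditions of (S1), (S2) and (R1) on the step from $t$ to $t+1$ only at non-halting times $t$. In $\mathit{Resp}$, replace $p=\zeta$ by $(p=\zeta)\wedge\neg\mathit{halt}$. Replace (S5) by $\ps\mathit{halt}$.

As before, a winning strategy must follow the run of the machine until the halting state appears, so the machine halts. Conversely, if it halts, System plays as in Proposition~\ref{prop:lower} and then freezes all outputs except $l,u$. This strategy uses finitely many values and is finite-state. Its memory states, paired with the Boolean inputs, form a finite countermodel in Lemma~\ref{lem:transfer}.
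\end{proof}

Over discrete linear time, the real and bi-relational semantics have the same validities \cite{ADFM}. This too fails over branching time.

\begin{prop}
Of the real and the bi-relational validities of $\gctl$, neither set contains the other.
\end{prop}

\begin{proof}
Let $\mathit{Bis}$ say that initially $l=0$ and $u=1$, that always $l<m<u$, and that $(l,u)$ at $t+1$ is $(l,m)$ or $(m,u)$ at $t$ according to a Boolean input at $t+1$. Put $\varphi_1=\mathit{Bis}\wedge(\ps l=\nec u)$ and $\varphi_2=\mathit{Bis}\wedge(\ps l<\nec u)$.

Over $[0,1]$, taking midpoints realises $\varphi_1$. A strategy realising $\varphi_2$ would give uncountably many disjoint nonempty open intervals, which is impossible. Over a bi-relational chain, Environment can fix $w\in W$ and keep it in $u\setminus l$, so $\varphi_1$ is not realisable. But $\varphi_2$ is realisable when $W=\{0,1\}^\omega$ is ordered lexicographically: System lets $u\setminus l$ be the set of extensions of the choices made so far. Now apply Lemma~\ref{lem:transfer}.
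\end{proof}

\section{Rabin's theorem for G\"odel logic}\label{sec:rabin}

The formulas $\varphi_\theta^\dagger$ compare truth values that depend on a whole path. In this section we show that comparing values that depend on a single node is harmless, however those values are defined. We work on the binary tree $\{0,1\}^*$ with successor relations $S_0,S_1$. Rabin's theorem \cite{Rabin} states that its classical monadic second-order theory is decidable.

\begin{definition}
\define{Positive formulas} are built from $\bot$, $\top$, atoms $p(x)$, and the crisp atoms $x=y$, $S_i(x,y)$, $x\in X$ and their negations, using $\wedge$, $\vee$ and quantifiers over nodes and sets of nodes. \define{Monodic formulas} may also use $\varphi\imp\psi$ and $\varphi\dimp\psi$, provided the resulting formula has no free variables other than a single node variable. A valuation maps each predicate $p$ to a function $\{0,1\}^*\to[0,1]$. Set variables range over ordinary sets, and $\forall,\exists$ are read as $\inf,\sup$.
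\end{definition}

The name comes from the analogous restriction in first-order temporal logic \cite{HWZ}. As $\neg p(x)$ and $\neg\neg p(x)$ are monodic, classical monadic second-order logic embeds in this language.

A \define{system} consists of a finite set $P$ of predicates, a set $O$ of order types of $P$-tuples, and equations $p(x)=\alpha_p(x)$ for some of the $p\in P$, with $\alpha_p$ positive. A \define{solution} is a valuation such that at each node the equations hold and the values of $P$ have an order type in $O$.

Falsifiability of a monodic sentence $\varphi$ reduces to solvability of a system. To see this, introduce a predicate $p_\chi$ for each subformula $\chi$ that is $\varphi$ itself, an implication or coimplication, or an argument of one. If $\chi$ is not an implication or coimplication, obtain its equation by replacing the maximal implications and coimplications $\chi'(y)$ in it by $p_{\chi'}(y)$, or by $\exists y\,p_{\chi'}(y)$ if $\chi'$ is closed. The truth tables for the remaining $\chi$, and the condition $p_\varphi<1$, are expressed by $O$.

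Fix a system, and let $k$ bound the quantifier ranks of the $\alpha_p$. Deleting an edge splits the tree into two \define{sides}. We regard each as a structure, with a constant for its endpoint of that edge. We can compute a finite set $\Phi$ of positive sentences of rank at most $k$ about sides that represents all such sentences up to classical equivalence.

The \define{terms at $v$} are the expressions $p(v)$ and $\alpha_p(v)$, and the pairs $(S,\sigma)$ where $S$ is a side of an edge incident to $v$ and $\sigma\in\Phi$. A valuation gives each term a value, with $\sigma$ evaluated in $S$. For a $\{0,1\}$-valued valuation $B$, let $B[v]$ be the set of true terms at $v$. By positivity, $B\le B'$ pointwise implies $B[v]\subseteq B'[v]$.

\begin{lem}\label{lem:comp}
Let $N$ be a nonempty connected set of nodes. Suppose that the $\{0,1\}$-valued valuations $B,B'$ agree on $N$, and satisfy the same sentences of $\Phi$ on each component of its complement. Then $B[v]=B'[v]$ for all $v\in N$.
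\end{lem}

\begin{proof}
Consider the $k$-round monadic Ehrenfeucht--Fra\"iss\'e game in which Duplicator must preserve crisp atoms in both directions, and atoms $p(x)$ from the first structure to the second. By the usual induction, she wins if and only if each positive sentence of rank at most $k$ true in the first structure is true in the second.

Each component of the complement of $N$ is a side, on which she wins from $B$ to $B'$. A term at $v\in N$ is evaluated in a union of whole components and a subset of $N$. On this union she copies moves in $N$ and uses her strategies on the components. This wins, since a component meets the rest of the tree only at its distinguished node. So $B[v]\subseteq B'[v]$, and the converse is symmetric.
\end{proof}

\begin{definition}
Suppose each node $v$ is assigned a nonempty family $M_v$ of sets of terms at $v$, linearly ordered by inclusion. A \define{section} is a $\{0,1\}$-valued valuation $B$ with $B[v]\in M_v$ for all $v$. The assignment is a \define{quasimodel} if the following hold for all $v$.
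\begin{enumerate}[(Q1)]
\item The sets $\{\Gamma\in M_v\mid p(v)\in\Gamma\}$, for $p\in P$, have an order type in $O$ under inclusion, with $\varnothing$ and $M_v$ in the roles of $0$ and $1$.
\item For each equation, each $\Gamma\in M_v$ contains $p(v)$ if and only if it contains $\alpha_p(v)$.
\item For each $\Gamma\in M_v$ there is a section $B$ with $B[v]=\Gamma$.
\end{enumerate}
\end{definition}

The sections in (Q3) may cross each other. The key point is that on a tree they can be uncrossed.

\begin{lem}\label{lem:splice}
In a quasimodel, let $\mathcal B$ be a finite set of pairwise comparable sections, and let $\Gamma\in M_v$. Then there is a section $B$ with $B[v]=\Gamma$ that is comparable with every member of $\mathcal B$.
\end{lem}

\begin{proof}
We may assume that no member of $\mathcal B$ will do. Let $B^-$ be the greatest member with $B^-[v]\subsetneq\Gamma$, and $B^+$ the least with $B^+[v]\supsetneq\Gamma$. If either does not exist, omit the conditions on it below. It suffices to find $B$ with $B^-\le B\le B^+$.

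By (Q3), there is a section $D$ with $D[v]=\Gamma$. Let $N$ be the largest connected set containing $v$ on which $B^-[w]\subseteq D[w]\subseteq B^+[w]$. Let $S$ be a component of the complement of $N$, attached by an edge from $w\in N$ to $w'\in S$. Since $M_{w'}$ is linearly ordered, either $D[w']\subsetneq B^-[w']$ or $D[w']\supsetneq B^+[w']$. Let $B_S$ be $B^-$ or $B^+$ accordingly. The terms for the two sides of this edge are terms at both $w$ and $w'$, where the inclusions go in opposite directions. So $D$ and $B_S$ agree on them.

Let $B$ equal $D$ on $N$ and $B_S$ on each component $S$. By Lemma~\ref{lem:comp}, $B[w]=D[w]$ for all $w\in N$. In particular, on the side opposite $S$, the valuations $B$, $D$ and $B_S$ satisfy the same sentences of $\Phi$. Applying Lemma~\ref{lem:comp} to the connected set $S$ now gives $B[w]=B_S[w]$ for all $w\in S$. So $B$ is a section, and it lies between $B^-$ and $B^+$.
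\end{proof}

\begin{thm}\label{thm:rabin}
It is decidable whether a monodic sentence has value $1$ under all valuations on the binary tree.
\end{thm}

\begin{proof}
Each $M_v$ can be coded by a letter from a fixed finite alphabet, and (Q1)--(Q3) can be expressed in classical monadic second-order logic. By Rabin's theorem, it suffices to show that a system has a solution if and only if it has a quasimodel.

Let $V$ be a solution. For $r\in(0,1)$, let $V^r$ make $p(v)$ true when its value under $V$ exceeds $r$. By induction, a positive formula is true under $V^r$ if its value exceeds $r$, and false if its value is below $r$. Let $R$ be the set of $r\in(0,1)$ that are not the value of any term. There are countably many terms, so $R$ is dense. For $r\in R$, the set $V^r[v]$ consists of the terms at $v$ with value above $r$. It follows that $M_v=\{V^r[v]\mid r\in R\}$ defines a quasimodel.

Conversely, take a quasimodel. By Lemma~\ref{lem:splice}, we can choose pairwise comparable sections $B_0,B_1,\dots$ with $\{B_n[v]\mid n\in\mathbb N\}=M_v$ for all $v$. For a positive formula $\alpha$ with parameters, let $\|\alpha\|=\{n\mid B_n\models\alpha\}$. By positivity, these sets are linearly ordered by inclusion. The weight $\mu(A)=\sum_{n\in A}2^{-n-1}$ is strictly monotone, and sends unions and intersections of such sets to suprema and infima. So if we put $V(p(v))=\mu\|p(v)\|$, then $V(\alpha)=\mu\|\alpha\|$ for all positive $\alpha$, by induction. The equations hold by (Q2), and the order types lie in $O$ by (Q1).
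\end{proof}

\begin{corollary}
Suppose a class of frames is interpreted in the binary tree by monadic second-order formulas with set parameters, with worlds represented by nodes. Then the G\"odel logic over this class of any finite set of modalities defined by positive monadic second-order formulas is decidable. In particular, validity is decidable for the $\gctl$-formulas in which $\imp$ and $\dimp$ are applied only to state formulas.
\end{corollary}

\begin{proof}
Represent the parameters by crisp formulas $\neg\neg p(x)$. The standard translation of a modal formula has one free variable, so it is monodic. For the last claim, Lemma~\ref{lem:upctl} lets us work on $\mathbb N^{<\omega}$, which is interpretable in the binary tree. There, paths are sets of nodes, and each path quantifier together with the temporal operators under it acts positively on the maximal state formulas in its scope.
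\end{proof}

\section{Concluding remarks}

We have determined the complexity of G\"odel temporal logic over real time, over branching time, and as a language for synthesis. The three classical results fare very differently. Decidability over the reals survives, at the price of a rise from {\sc pspace} to {\sc exptime}. Decidability of $\mathsf{CTL}^*$ and of realisability fails, and both problems become as hard as solving arbitrary arithmetical games.

Theorem~\ref{thm:rabin} explains where the programme of \cite{CMRR,ADFM} meets its limit on trees. Monotone modalities of any monadic second-order complexity can be added safely, while allowing an implication to depend on a path already leads to Theorem~\ref{thm:branch}.

Two questions remain. Our lower bounds use coimplication to make comparisons crisp, and we have not treated the fragments without it. Also, for the bi-relational semantics of $\gctl$ we have proved only the lower bound, and we do not know whether it is optimal.

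\begin{thebibliography}{99}\small
\bibitem{ADFM} J.~P. Aguilera, M.~Di\'eguez, D.~Fern\'andez-Duque, B.~McLean. Time and G\"odel: Fuzzy temporal reasoning in PSPACE. arXiv:2205.00574, 2022.
\bibitem{ADFM25} J.~P. Aguilera, M.~Di\'eguez, D.~Fern\'andez-Duque, B.~McLean. G\"odel--Dummett linear temporal logic. \emph{Artif. Intell.} 338:104236, 2025. arXiv:2306.15805.
\bibitem{BP} A.~Bhaskar, M.~Praveen. Realizability problem for constraint LTL. arXiv:2207.06708, 2022.
\bibitem{BG} J.~P. Burgess, Y.~Gurevich. The decision problem for linear temporal logic. \emph{Notre Dame J. Formal Logic} 26, 1985.
\bibitem{CMRR} X.~Caicedo, G.~Metcalfe, R.~Rodr\'iguez, J.~Rogger. Decidability of order-based modal logics. \emph{J. Comput. Syst. Sci.} 88, 2017.
\bibitem{CKS} A.~K. Chandra, D.~C. Kozen, L.~J. Stockmeyer. Alternation. \emph{J. ACM} 28, 1981.
\bibitem{CM} A.~D. Chopra, B.~McLean. G\"odel--Dummett CTL. Abstract, \emph{TACL}, 2024.
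\bibitem{DL} S.~Demri, R.~Lazi\'c. LTL with the freeze quantifier and register automata. \emph{ACM Trans. Comput. Log.} 10, 2009.
\bibitem{EJ} E.~A. Emerson, C.~S. Jutla. The complexity of tree automata and logics of programs. \emph{SIAM J. Comput.} 29, 1999.
\bibitem{EFK} L.~Exibard, E.~Filiot, A.~Khalimov. Church synthesis on register automata over linearly ordered data domains. \emph{STACS}, 2021. arXiv:2004.12141.
\bibitem{EFR} L.~Exibard, E.~Filiot, P.-A. Reynier. Synthesis of data word transducers. \emph{Log. Methods Comput. Sci.} 17, 2021.
\bibitem{GTW} E.~Gr\"adel, W.~Thomas, T.~Wilke (eds.). \emph{Automata, Logics, and Infinite Games}. LNCS 2500, Springer, 2002.
\bibitem{HWZ} I.~Hodkinson, F.~Wolter, M.~Zakharyaschev. Decidable fragments of first-order temporal logics. \emph{Ann. Pure Appl. Logic} 106, 2000.
\bibitem{Martin} D.~A. Martin. Borel determinacy. \emph{Ann. of Math.} 102, 1975.
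\bibitem{NSV} F.~Neven, T.~Schwentick, V.~Vianu. Finite state machines for strings over infinite alphabets. \emph{ACM Trans. Comput. Log.} 5, 2004.
\bibitem{PR} A.~Pnueli, R.~Rosner. On the synthesis of a reactive module. \emph{POPL}, 1989.
\bibitem{Rabin} M.~O. Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. Amer. Math. Soc.} 141, 1969.
\bibitem{Rab12} A.~Rabinovich. Temporal logics over linear time domains are in PSPACE. \emph{Inf. Comput.} 210, 2012.
\bibitem{Rey} M.~Reynolds. The complexity of temporal logic over the reals. \emph{Ann. Pure Appl. Logic} 161, 2010.
\bibitem{Shelah} S.~Shelah. The monadic theory of order. \emph{Ann. of Math.} 102, 1975.
\bibitem{VS} M.~Y. Vardi, L.~Stockmeyer. Improved upper and lower bounds for modal logics of programs. \emph{STOC}, 1985.
\bibitem{Young} W.~H. Young. On the distinction of right and left at points of discontinuity. \emph{Quart. J. Pure Appl. Math.} 39, 1908.
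\end{thebibliography}

\end{document}
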